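\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Intrinsically knotted graphs of small cycle rank]{Intrinsically knotted graphs of small cycle rank reduce to at most 22 edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Kim, Lee, and Oh found all intrinsically knotted graphs with 21 edges, and computer searches have since found the minor minimal ones with at most 23 edges.
We give a classification with no bound on the number of edges: if deleting some vertex leaves cycle rank at most 7, then a graph is intrinsically knotted exactly when it has one of 182 known graphs with 21 or 22 edges as a minor.
Hence every minor minimal intrinsically knotted graph with more than 22 edges satisfies $|E|\geq |V|+\Delta+6$.
We also finish the classification of triangle-free intrinsically knotted graphs with 22 edges and minimum degree at least 3. There are exactly nineteen.
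\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Graphs are finite and simple unless we say otherwise.
A graph is {\em intrinsically knotted\/} if each of its embeddings in $S^3$ has a nontrivially knotted cycle, and such a graph is {\em minor minimal\/} if none of its proper minors is intrinsically knotted.
We write $\Delta$ for the maximal degree.
The {\em cycle rank\/} of a graph $G=(V,E)$ with $c$ components is $\beta(G)=|E|-|V|+c$. It does not increase on passing to a minor.

A $\nabla Y$ {\em move\/} replaces the edges of a triangle by a new vertex joined to its three corners, and a $Y\nabla$ {\em move\/} is the inverse.
The graphs related to a given graph by these moves form its {\em family}.
Let $\K$ consist of the following 182 graphs:
$K_7$ and the thirteen graphs obtained from it by $\nabla Y$ moves, which have 21 edges,
and the 58 graphs of the $K_{3,3,1,1}$ family and the 110 graphs of the $E_9+e$ family, which have 22 edges.
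All of them are intrinsically knotted; see Conway and Gordon \cite{CG}, Kohara and Suzuki \cite{KS}, Foisy \cite{F}, and Goldberg, Mattman, and Naimi \cite{GMN}.
The $E_9+e$ family is also the family of the Heawood graph $C_{14}$ with an edge added between two vertices at distance 3 \cite{KM,KMO1}.

An intrinsically knotted graph has at least 21 edges \cite{JKM,M}.
Lee, Kim, Lee, and Oh \cite{LKLO}, and independently Barsotti and Mattman \cite{BM}, proved that the only ones with 21 edges are the fourteen above.
Computer searches gave 92 minor minimal examples with 22 edges \cite{FMMNN} and three with 23 edges \cite{KM}.
The list of 3028 examples compiled by Mattman and Pavelescu \cite{MPa} is known to be complete only up to 23 edges or 10 vertices.
Our main theorem bounds neither of these numbers.

\begin{theorem}\label{thm:main1}
Let $G$ be a graph having a vertex $a$ with $\beta(G-a)\leq 7$.
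Then $G$ is intrinsically knotted if and only if it has a minor in $\K$.
\end{theorem}

It has the following consequences. Here $C_{13}$ is obtained from $C_{14}$ by a $Y\nabla$ move, and $R_1$ is the graph with 14 vertices in the $K_{3,3,1,1}$ family, which is Cousin 42 in the numbering of \cite{GMN}.

\begin{theorem}\label{thm:main2}
\begin{enumerate}
\item Every minor minimal intrinsically knotted graph with at least 23 edges satisfies $|E|\geq |V|+\Delta+6$.
In particular, its cycle rank is at least 11 unless it is a cubic graph with 18 vertices.
\item A graph of cycle rank at most 9 is intrinsically knotted if and only if it has $C_{13}$, $C_{14}$, or $R_1$ as a minor.
\end{enumerate}
\end{theorem}

The number 7 in Theorem \ref{thm:main1} cannot be replaced by 9, because \cite{KM} contains minor minimal examples with 11 vertices and 23 edges.
We have not decided whether it can be replaced by 8, nor whether the cubic exception in Theorem \ref{thm:main2} occurs.

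The theorem of \cite{LKLO} rests on a classification of triangle-free graphs, and several papers pursue the same classification for 22 edges and minimum degree at least 3.
Exactly eight such graphs with $\Delta\geq5$ are intrinsically knotted \cite{KLLMO,KMO2}.
When $\Delta=4$, the pair $(|V_4|,|V_3|)$ is $(11,0)$, $(8,4)$, $(5,8)$, or $(2,12)$, where $V_n$ is the set of vertices of degree $n$.
Kim, Mattman, and Oh \cite{KMO3} recently proved that there are exactly four of type $(8,4)$.
We settle the other three types.

\begin{theorem}\label{thm:main3}
Exactly nineteen triangle-free graphs with 22 edges and minimum degree at least 3 are intrinsically knotted.
Three have type $(2,12)$, four have type $(5,8)$, and none has type $(11,0)$.
\end{theorem}

Unlike Theorems \ref{thm:main1} and \ref{thm:main2}, this result lies within the range of the computer searches, but our proof does not use them.
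All arguments below are by hand. Some quoted facts were checked by computer in their sources, namely the properties of the families in \cite{GMN} and two knotless embeddings in \cite{KM}.

We owe to Barsotti and Mattman \cite{BM} the idea of viewing $G-a$ as a subdivision of a small graph and forcing $a$ to attach near prescribed vertices.
To allow $a$ an arbitrary degree, we record only a set of vertices near which it attaches, and we construct one further type of knotless embedding (Lemma \ref{lem:square}).

\section{Terminology} \label{sec:term}

A graph is {\em apex\/} ({\em $2$-apex\/}) if it becomes planar after at most one vertex (two vertices) is deleted.
Let $P$ be the Petersen graph.
Its family has seven members, and only two have cycle rank at most 7: $P$, of rank 6, and the graph $P_9$ of rank 7 obtained from $P$ by a $Y\nabla$ move.

\begin{lemma}\label{lem:apex}
\begin{enumerate}
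\item \cite{BBFFHL,OT} No $2$-apex graph is intrinsically knotted.
\item \cite{BM} A graph with at most 17 edges which is not apex has a minor in the Petersen family.
\end{enumerate}
\end{lemma}

The next lemma is standard.

\begin{lemma}\label{lem:move}
Let $v$ be a vertex of degree 3 in a graph $L$, and form $L'$ by deleting $v$ and adding all missing edges between its neighbors $x,y,z$.
\begin{enumerate}
\item If $L'$ has a minor in a set of graphs closed under $\nabla Y$ moves, then so does $L$.
\item If $L$ has a minor in the family of $P$, $K_7$, or $K_{3,3,1,1}$, then $L'$ has a minor in the same family.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the minor $M$ by disjoint trees, one for each vertex, and one connecting edge for each edge.
In (1), if this representation avoids an edge of the triangle, say $yz$, then $M$ is a minor of $L/vx$.
Otherwise $xyz$ gives a triangle of $M$, and the $\nabla Y$ move on it produces a minor of $L$.

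In (2), unless $v$ alone represents a vertex, $M$ is a minor of the contraction of an edge at $v$, which is a subgraph of $L'$.
In these families all degrees are at least 3, and no vertex of degree 3 lies in a triangle (see \cite{GMN} for the last two).
So in the remaining case a $Y\nabla$ move can be made on $M$ at $v$, and it produces a minor of $L'$.
\end{proof}

\begin{lemma}\label{lem:local}
A minor minimal intrinsically knotted graph is $3$-connected. Its vertices of degree 3 lie in no triangle, and no two of them have the same neighbors.
\end{lemma}

\begin{proof}
The first two assertions are in \cite[Section 4]{MPa}.
Suppose that $s$ and $t$ both have exactly the neighbors $x,y,z$.
Embed the graph without $t$ knotlessly, and add $t$ close to $s$, with its edges parallel to those of $s$.
A 4-cycle such as $xsyt$ is trivial.
In any other cycle through $t$, a path such as $xtz$ or $xsytz$ can be isotoped to $xsz$. So the embedding is knotless, a contradiction.
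\end{proof}

The hypothesis of Theorem \ref{thm:main1} is inherited by minors.
So, until the end of Section \ref{sec:free}, $G$ is a minor minimal intrinsically knotted graph with $\beta(G-a)\leq 7$, and we look for a minor of $G$ in $\K$.
We use the following notation.

\begin{itemize}
\item $H$ is obtained from $G-a$ by suppressing all vertices of degree 2.
\item An edge of $H$ is {\em marked\/} if it is subdivided in $G-a$.
\item $W$ is the set of vertices of $H$ which are adjacent to $a$ or are ends of marked edges, and $U=V(H)\setminus W$.
\item $L*S$ is the graph $L$ with a new vertex $a$ joined to each vertex of $S$.
\end{itemize}

By Lemma \ref{lem:local}, a marked edge is subdivided only once, and its ends are not adjacent to $a$. Moreover $H$ is simple and has minimum degree at least 3.
It is not apex, by Lemma \ref{lem:apex}.
The operation of Lemma \ref{lem:move}, applied at each subdividing vertex, turns $G$ into $H*W$.
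Thus {\em it suffices to find a minor of $H*W$ in $\K$}.
We also write $W$ for the image of $W$ in a subgraph or contraction of $H$.

Two lemmas force certain sets to meet $W$.

\begin{lemma}\label{lem:planar}
Let $X\subset U$, $Y\subset V(H)\setminus X$, and $F=H-X-Y$.
Suppose that no two cycles of $F$ share an edge, and that all edges from $X$ to $F$ end on one cycle $C$ of $F$.
If these edges and the subgraph induced by $X$ can be drawn without crossings in a disk bounded by $C$, then $G-Y$ is planar.
\end{lemma}

\begin{proof}
Draw $F$ with all its vertices and edges on the unbounded face, and draw $X$ inside $C$.
No neighbor of $a$ lies in $X$ or on an edge incident to $X$.
So $a$, its edges, and what remains of the edges incident to $Y$ can be added in the unbounded face.
\end{proof}

We write $[X\mid Y]$ to say that $X$ and $Y$ satisfy all these hypotheses except possibly $X\subset U$.
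If $|Y|=2$, it follows that {\em $X$ meets $W$}.
Usually $F$ has a single cycle and $X$ induces a path joined to that cycle by at most three edges, so that the last hypothesis is automatic.

\begin{lemma}\label{lem:square}
Let $t_1,\dots,t_4$ be vertices of degree 3 in $H$ whose deletion leaves three components: a 4-cycle $u_1u_2u_3u_4$, and components $A$ and $D$, each a vertex or an edge.
Suppose that each $t_i$ is adjacent to $u_i$, to $A$, and to $D$. Then $A$ meets $W$.
\end{lemma}

\begin{proof}
Assuming that $A\subset U$, we embed $G$ knotlessly by modifying the embedding used for $2$-apex graphs in \cite{BBFFHL,OT}.
Call $A$ or $D$ {\em crossed\/} if it is an edge with one end adjacent to $t_1,t_3$ and the other to $t_2,t_4$.

Let a sphere $\Sigma$ divide $S^3$ into balls $B_+$ and $B_-$, and place $t_1,\dots,t_4$ in order on its equator.
Draw $F=G-a-A$ on $\Sigma$, with the 4-cycle and the edges $t_iu_i$ in the northern hemisphere, and $D$ and its edges in the southern one.
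No crossing is needed unless $D$ is crossed, say $D=cd$ with $c$ adjacent to $t_1,t_3$.
In that case we use one crossing $p$, between the edge of $G$ leaving $c$ toward $t_3$ and the edge leaving $d$ toward $t_4$, so that the triangle $cdp$ is a face.
Lift one of these two edges slightly into $B_+$.

Put $a$ at the center of $B_+$, with radial edges.
The edges of $H$ at $A$ are unmarked. Put $A$ near the center of $B_-$, with straight edges, inside the equatorial disk if $A$ is not crossed, and with its ends just north and south of the center otherwise.

Let $K$ be a cycle. If $K\subset F$, it has at most one crossing and is trivial.
Otherwise $K\cap F$ consists of disjoint paths, possibly single vertices, which we call {\em pieces}.
A piece with an end joined to $a$ can be shrunk from that end, dragging the radius along, as long as it does not pass under $p$.

First suppose that $K$ passes through the interior of $B_-$ at most once. Such a passage is isotopic to a pair of radii.
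If $K$ does not use both edges at $p$, it consists of disjoint arcs in $\Sigma$ and at most one pair of radii in each ball, so it is trivial.
It therefore suffices to remove the crossing.
If two different pieces cross, each has an end joined to $a$, and we shrink the upper one.
If a piece crosses itself, it forms a loop $\lambda$ at $p$.
When $K$ runs along $cd$, this loop bounds the face $cdp$.
Otherwise $\lambda$ consists of a northern path and two adjacent ones among the four arcs into which $p$ divides $t_1ct_3$ and $t_2dt_4$.
The other two arcs, with their ends $t_i$, lie on one side of $\lambda$.
The rest of our piece starts along these arcs, and a second piece, if there is one, ends at some $t_i$.
So the other side of $\lambda$ misses $K$.
In both cases a Reidemeister move removes the crossing.

Now suppose that $K$ contains two disjoint arcs in $B_-$, one through each end of $A$.
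If $A$ is not crossed, push these arcs onto the equator.
Then $K$ is a closed curve on $\Sigma$, or a single arc on $\Sigma$ closed by two radii, with at most one crossing. One side of the loop at such a crossing is empty, so $K$ is trivial.

If $A$ is crossed, the rest of $K$ consists of two paths $\gamma$ and $\gamma'$, each joining consecutive vertices $t_i$, where $a\notin\gamma$. Every piece lies in one hemisphere.
A self-crossing of a piece has the loop $cdp$ and can be removed.
If two pieces cross, each contains only one of $c$ and $d$, so neither joins consecutive vertices $t_i$. Hence both have an end joined to $a$, and we shrink the upper one.
Once the crossing is gone, push the two radii of $\gamma'$, if present, onto an arc of $\Sigma$ in the complement of the pieces.
Since $\gamma$ lies in a hemisphere and $\Sigma\setminus\gamma$ is a disk, an isotopy of $\Sigma$ fixing the $t_i$ carries $\gamma$ and $\gamma'$ to arcs of the equator.
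Now $K$ projects to the equatorial disk of $B_-$ with one crossing, so it is trivial.
\end{proof}

Two more lemmas produce minors in $\K$.
View the vertices of $P$ as the 2-subsets of a 5-set, adjacent when disjoint.
A maximal independent set is then either the neighborhood $N(v)$ of a vertex, or a {\em star}, consisting of the four subsets containing a given element.
If $I$ is a star, then $P-I$ consists of three disjoint edges, and each vertex of $I$ has one neighbor on each of them.
Every edge of $P$ is one of these three for some star.

Let $L$ be a subdivision of a graph $L_0$, with $W\subset V(L)$.
A vertex of $L_0$ is {\em reached\/} if it is in $W$ or is an end of an edge subdivided by a vertex of $W$.
If $S$ is the set of reached vertices, then $L_0*S$ arises from a minor of $L*W$ by the operation of Lemma \ref{lem:move}.
We say that $W$ {\em covers\/} $L_0$ if each edge of $L_0$ has a reached end.

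\begin{lemma}\label{lem:P}
Let $L$ be a subdivision of $P$ in which $W$ covers $P$. Then $L*W$ has a minor in $\K$.
This minor can be taken with 21 edges if the unreached vertices lie in a star, and in the $K_{3,3,1,1}$ family if they lie in some $N(v)$.
\end{lemma}

\begin{proof}
The unreached vertices lie in a maximal independent set $I$.
The $Y\nabla$ moves at the vertices of $I$ turn $P*(V(P)\setminus I)$ into $K_7$ if $I$ is a star, and into $K_{3,3,1,1}$ if $I=N(v)$.
Apply Lemma \ref{lem:move}(1).
\end{proof}

A triangle is a {\em Petersen triangle\/} if the $\nabla Y$ move on it yields a subdivision of $P$. We always call the new vertex $o$.

\begin{lemma}\label{lem:T}
Let $H'$ be obtained from $H$ by contracting zero or more disjoint edges with ends of degree 3, creating no parallel edges.
Suppose that $H'$ has a Petersen triangle $T$, and that $W$ covers $P$ after the $\nabla Y$ move on $T$.
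Then $G$ has a minor in $\K$.
\end{lemma}

\begin{proof}
If the unreached vertices lie in some $N(v)$, use Lemmas \ref{lem:P} and \ref{lem:move}(2).
So assume that they lie in a star $I$.
If $o\in I$, contract each vertex of degree 3 in $T$ into its neighbor outside $T$.
This shows that $H'*W$ has the minor $P_9*(V(P)\setminus I)$, which comes from $K_7$ by three $\nabla Y$ moves.

Now let $o\notin I$, and let $ow$, $g'$, $g''$ be the edges of $P-I$.
Since $o$ is reached, $T=xyz$ has a vertex $z\in W$ of degree 3.
The graph $H'-xy$ is a subdivision of $P$ with $z$ in place of $o$.
All vertices reached before are still reached, except possibly the neighbor of $z$ outside $T$.
So Lemma \ref{lem:P} applies unless this neighbor is $w$ and $w\notin W$, which we now assume.
If $x$ has degree 3, then $H'-yz$ is a subdivision of $P$ with $x$ in place of $o$ and with $z$ subdividing $xw$, and Lemma \ref{lem:P} applies again. The same holds for $y$.

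We are left with the case that $x$ and $y$ have degree 4 and belong to $I$.
Then $W$ contains the set $W_0$ consisting of $z$ and the ends of $g'$ and $g''$.
The $\nabla Y$ moves on $T$ and on the two triangles at $a$ turn $H'*W_0$ into $C_{14}$, where $V(P)\setminus I$ and $a$ form one color class.
Hence adding to $H'*W_0$ an edge from $I$ to $a$, or a new edge from $I$ to $g'$ or $g''$, gives a member of the $E_9+e$ family.
So we may assume that $W=W_0$.

If $H=H'$, then $G$ has $16+5=21$ edges, and $G\in\K$ by \cite{LKLO}.
Otherwise undo one contraction. This splits $x$, say, into two vertices of degree 3.
If one of them is adjacent to both $y$ and $z$, delete $yz$ and argue as above.
If not, one of them is adjacent to $y$ and to an end $u$ of $g'$ or $g''$.
The $Y\nabla$ move at this vertex gives $H'*W_0$ with the new edge $yu$. Thus $H*W$ has a minor in the $E_9+e$ family.
\end{proof}

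The proof of Theorem \ref{thm:main1} takes three sections.
Section \ref{sec:list} lists the possible graphs $H$.
Section \ref{sec:triangle} treats $P$ and the graphs with a triangle, and Section \ref{sec:free} treats the rest.
Theorems \ref{thm:main2} and \ref{thm:main3} are deduced in Sections \ref{sec:rank} and \ref{sec:22}.

\section{$\beta(H)\leq 7$} \label{sec:list}

We define three graphs.

\begin{itemize}
\item $J_1$ consists of a 7-cycle $h_1\cdots h_6m$, vertices $z_i$ adjacent to $h_i$ and $h_{i+3}$ for $i=1,2,3$, and a vertex $x$ adjacent to $z_1,z_2,z_3,m$.
\item $J_2$ consists of an 8-cycle $c_0\cdots c_7$, the edges $c_1c_5$ and $c_3c_7$, a 4-cycle $n_0n_2n_6n_4$, and the edges $n_ic_i$ for even $i$.
\item $J_3$ consists of an 8-cycle $c_0\cdots c_7$, four vertices $m_i=m_{i+4}$, the eight edges $m_ic_i$, and the edges $m_0m_2$ and $m_1m_3$.
\end{itemize}

A {\em ring\/} is built from three pairs of {\em links\/} $\ell_i=p_iq_i$ and $\ell_i'=p_i'q_i'$, with $i$ taken modulo 3, by joining both {\em heads\/} $q_i,q_i'$ to both {\em tails\/} $p_{i+1},p_{i+1}'$.
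Each $\ell_i$ is an edge, while $\ell_i'$ is an edge or a single vertex $p_i'=q_i'$.

In this section we prove that {\em $H$ is $P$, $J_1$, $J_2$, $J_3$, or a ring, or has a Petersen triangle.}
\vspace{2mm}

\noindent{\bf Claim 1.} $H$ has $P$ or $P_9$ as a minor.

\begin{proof}
It suffices to find a minor in the Petersen family.
Since $\frac32|V(H)|\leq|E(H)|\leq|V(H)|+6$, Lemma \ref{lem:apex}(2) applies unless $H$ is a connected cubic graph with 12 vertices.
In that case choose $v$ with $H-v$ connected, and suppress the vertices of degree 2 in $H-v$.
We get a nonplanar cubic multigraph $L$ of cycle rank 5.
So $L$ arises from $K_{3,3}$ by joining two interior points of edges, or by joining one such point to a loop.

In this proof only, define marked edges, $W$, and $U$ using $(H,v,L)$ in place of $(G,a,H)$.
Lemma \ref{lem:planar} remains valid, so $[X\mid y]$ implies that $X$ meets $W$.
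Since $K_{3,3,1}$ is in the Petersen family, Lemma \ref{lem:move} shows that it suffices to reach all six vertices of a subdivided $K_{3,3}$.

First suppose that the added part is attached to a single edge $u_1v_1$, where the $u_i$ and the $v_i$ form the two parts of $K_{3,3}$.
It contains a bigon or a loop, which carries a neighbor of $v$ because $H$ is simple.
By $[u_2\mid v_1]$ and symmetry, $u_2,u_3,v_2,v_3\in W$.
After the added part is contracted to a point of $u_1v_1$, all six vertices are reached.

Next suppose that two adjacent edges are joined.
Then $L$ consists of a triangle $t_1t_2t_3$, edges $t_iv_i$, and vertices $u_1,u_2$ adjacent to all $v_i$.
We have $[t_1t_2t_3\mid v_1]$, $[t_iv_i\mid u_1]$, and $[u_1v_i\mid t_i]$.
If $u_1\in U$, then all $v_i$ are in $W$. This accounts for the three neighbors of $v$, so $t_2t_3$ is unmarked.
Drawing $u_1$ and $t_2t_3$ inside the cycle $u_2v_2t_2t_1t_3v_3$, and $v$ outside it, we see that $H-v_1$ is planar, a contradiction.
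So $u_1\in W$, and likewise $u_2\in W$. After the $\nabla Y$ move on $t_1t_2t_3$, all six vertices are reached.

Finally suppose that two disjoint edges are joined. Then $L$ is an 8-cycle $c_0\cdots c_7$ with the diagonals $c_ic_{i+4}$.
By $[c_1c_2\mid c_0]$ and symmetry, $U$ contains no two consecutive vertices.
If all indices in $U$ have the same parity, say odd, delete $c_0c_4$.
Otherwise we may assume that $c_0,c_3\in U$ and $c_1,c_2,c_4,c_5,c_7\in W$, and we delete $c_3c_7$.
In both cases all six vertices of the remaining $K_{3,3}$ are reached.
\end{proof}

\subsection{Case $H$ has a $P$ minor}

Since $P$ is cubic, $H$ contains a subdivision of $P$.
As $H$ is simple, has minimum degree at least 3, and has cycle rank at most 7, either $H=P$ or $H$ is obtained by joining two points of $P$ which do not lie on a common closed edge.
Up to symmetry there are six choices.
A Petersen triangle appears if we join two nonadjacent vertices, a vertex to an edge at one of its neighbors, or two adjacent edges.
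Joining a vertex to any other edge gives $J_1$.
Joining two disjoint edges gives $J_2$ if some edge meets both, and $J_3$ otherwise.

\subsection{Case $H$ has no $P$ minor}

Write $P_9$ as a hexagon $h_0\cdots h_5$ and a triangle $x_0x_1x_2$, with $x_i$ adjacent to $h_i$ and $h_{i+3}$.
Since $\beta(H)=\beta(P_9)$ and all degrees are at least 3, $H$ is obtained from $P_9$ by splitting some of the $x_i$ into two adjacent vertices of degree 3.
If a splitting keeps $h_i$ and $h_{i+3}$ together, then deleting $x_{i-1}x_{i+1}$ leaves a $P$ minor.
So each split vertex becomes $x_i^-x_i^+$, where $x_i^{\pm}$ has the edge toward $x_{i\pm1}$ and one neighbor on the hexagon.

If the hexagon neighbors of two vertices $x_i^+$ have indices of different parity, we may assume that $x_0^+h_3$ and $x_1^+h_4$ are edges.
Then the pentagon $x_0^-x_0^+x_1^-x_1^+x_2$ is joined to $h_0,h_3,h_1,h_4,h_2$ in this order, which gives a $P$ minor.
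So we may assume that all these indices are odd.
Then $H$ is a ring, with $\ell_0=h_5h_4$, $\ell_1=h_3h_2$, $\ell_2=h_1h_0$, and $\ell_i'=x_i$ or $x_i^-x_i^+$.

\section{$H=P$ or $H$ has a Petersen triangle} \label{sec:triangle}

By Lemmas \ref{lem:P} and \ref{lem:T}, we need only show that $W$ covers $P$, after the $\nabla Y$ move on the Petersen triangle $T$ if there is one.
Suppose that an edge $g$ has no reached end, and let $I$ be the star such that $P-I$ consists of $g$ and two other edges $g',g''$.
For any two vertices of $I$, forming a set $Y$, deleting $Y$ and the ends of $g$ from $P$ leaves a graph with one cycle, and this cycle contains $I\setminus Y$.
If $H=P$, Lemma \ref{lem:planar} therefore shows that $G-Y$ is planar, a contradiction.

Otherwise we apply Lemma \ref{lem:planar} according to the position of $o$.
Note that a vertex subdividing an edge at an unreached vertex is in $U$.

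If $o$ is an end of $g'$ or $g''$, let $X$ consist of the ends of $g$, and $Y$ of the two neighbors of $o$ in $I$.
Then $o$ is not on the cycle above, so what remains of $T$ shares no edge with that cycle.

If $o\in I$, choose $Y\subset I\setminus\{o\}$.
Let $t$ be the vertex of $T$ on the closed edge of $P$ from $o$ to $g$, and let $X$ consist of $t$ and the ends of $g$.
The cycle now runs through the edge $T-t$, and $X$ is a path joined to it by three edges.

If $g=ow$, let $Y$ consist of the two neighbors of $o$ in $I$, and let $X$ consist of $w$ and the vertices of $T$ not in $Y$.
Then $X$ is joined to the cycle only by two edges at $w$.

In each case $X\subset U$ and $G-Y$ is planar, a contradiction.

\section{$H$ is $J_1$, $J_2$, $J_3$, or a ring} \label{sec:free}

In each case we first list sets which meet $W$. We freely use their images under the symmetries of $H$.

\subsection{Case $H=J_1$}

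There is a symmetry exchanging $h_i$ with $h_{7-i}$ and $z_1$ with $z_3$. We have
\begin{gather*}
[h_2z_2\mid x,h_5],\quad [h_3z_3\mid x,h_6],\quad [mh_1z_1\mid x,h_4],\quad [xz_2\mid h_2,h_5],\\
[xz_1\mid z_3,h_4],\quad [mh_1h_2\mid h_3,h_6],\quad [h_6mh_1\mid h_2,h_5],\quad [h_1h_2h_3\mid m,z_2].
\end{gather*}
The graph $H-xm$ is a subdivision of $P$.
By the first seven conditions, every edge of $P$ other than $h_2h_3$, $h_3h_4$, $h_4h_5$ has a reached end.
By Lemma \ref{lem:P} we may assume that one of these three edges lies in $U$.

Suppose that both $h_2h_3$ and $h_4h_5$ lie in $U$. Then $W$ contains $S=\{h_1,h_6,z_1,z_2,z_3\}$.
In $H*S$, make $\nabla Y$ moves on $az_1h_1$ and $az_3h_6$, and then $Y\nabla$ moves at $z_1$, $z_3$, and $m$.
The result is a copy of $P$ with $x$ joined to all vertices outside $N(z_2)=\{a,h_2,h_5\}$.
So $H*S$ is in the $K_{3,3,1,1}$ family.

Otherwise we may assume that $h_2h_3$ meets $W$, and that $h_3h_4$ or $h_4h_5$ lies in $U$. Then $z_1\in W$.
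Contract $mh_1$ to a vertex $r$, so that $xz_1r$ is a Petersen triangle.
After the $\nabla Y$ move, $o$ and $h_4$ are reached through $z_1$.
The edges $xz_2$, $xz_3$, $rh_2$, $rh_6$, $h_2z_2$, $z_2h_5$, $z_3h_3$, $h_3h_2$ all meet $W$, and only $h_5h_6$ and $h_6z_3$ remain.
If $h_5\in U$, then $h_6\in W$, since $\{h_4,h_5,h_6\}$ meets $W$.
If $h_5\in W$, then $h_3\in U$, and so $z_3\in W$.
Thus Lemma \ref{lem:T} applies.

\subsection{Case $H=J_2$}

The maps $i\mapsto 2-i$ and $i\mapsto 6-i$ on indices modulo 8 are symmetries.
Lemma \ref{lem:square}, applied to $c_0,c_2,c_6,c_4$, shows that $c_1c_5$ and $c_3c_7$ meet $W$.
By symmetry we may assume that $c_1,c_7\in W$. We also have
\begin{gather*}
[n_0c_0c_1\mid c_5,c_7],\quad [n_0c_0c_7\mid c_3,c_6],\quad [c_0n_0n_4\mid c_1,c_7],\\
[n_0n_2n_6n_4\mid c_0,c_2],\quad [c_2c_3c_4\mid n_2,c_7].
\end{gather*}
In the subdivision $H-n_0n_2$ of $P$, every edge outside the path $c_3c_4c_5c_6c_7$ therefore has a reached end.
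The same holds for $H-n_4n_6$ and the path $c_7c_0c_1c_2c_3$.
By Lemma \ref{lem:P} we may assume that each path has an edge lying in $U$.

For the second path this edge is $c_2c_3$, and so $n_2,c_4\in W$.
For the first path it is then $c_5c_6$, and so $n_6\in W$.
Contract $c_0n_0$ and $c_2n_2$ to vertices $p$ and $r$, so that $pc_1r$ is a Petersen triangle.
After the $\nabla Y$ move, $o,c_5,r,c_4,n_6,c_7$ are reached.
These meet every edge of $P$ except $pn_4$, and $pn_4$ meets $W$ because $\{c_0,n_0,n_4\}$ does.
Thus Lemma \ref{lem:T} applies.

\subsection{Case $H=J_3$}

All maps $i\mapsto k\pm i$ are symmetries. Call $c_i$ {\em weak\/} if $c_i,m_i\in U$.
From $[m_0c_0c_1\mid c_4,c_7]$ and $[c_0m_0c_4\mid c_1,c_7]$ we get:
\[ \text{if $c_i$ is weak, then } c_{i-1},c_{i+1},c_{i+4}\in W. \tag{$*$} \]
This gives two criteria.

First, $H-m_0m_2$ is a subdivision of $P$.
By $(*)$, Lemma \ref{lem:P} applies if no $c_i$ with $i$ odd is weak and $m_1m_3$ meets $W$.

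Second, contract $c_0m_0$ and $c_2m_2$ to vertices $p$ and $r$, so that $pc_1r$ is a Petersen triangle.
By $(*)$, the edges $pc_7$, $pc_4$, $rc_3$, $rc_6$ meet $W$.
So Lemma \ref{lem:T} applies if $c_1\in W$ and $W$ meets each edge of the hexagon $c_3c_4c_5c_6c_7m_3$.

Suppose that there is no weak vertex of one parity, say odd.
If $m_1m_3$ meets $W$, the first criterion holds. If not, then $c_1,c_3,c_5,c_7\in W$ and the second holds.

Now suppose that there are weak vertices of both parities.
By $(*)$ we may assume that $c_0$ and $c_5$ are weak, so $c_1,c_4,c_6,c_7\in W$.
The vertices $c_2$ and $c_3$ are not both weak, and using $i\mapsto5-i$ we may assume that $c_3$ is not.
Then the second criterion holds.

\subsection{Case $H$ is a ring}

Call a link {\em long\/} if it is an edge. We may rotate the ring, reverse it, and exchange the names of two long links in a pair.
\vspace{2mm}

\noindent{\bf Claim 2.} Every link meets $W$. Moreover, for each $i$, $W$ contains the head of a long link in pair $i$ or the tail of a long link in pair $i+1$.

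\begin{proof}
Let $A$ be a link in pair 0. If $\ell_1'$ and $\ell_2'$ are long, apply Lemma \ref{lem:square} to $p_1,q_2,p_1',q_2'$.
Otherwise we may assume that $p_1'=q_1'$, and then $[A\mid p_1,p_1']$.

For the second assertion take $i=0$, and let $X$ consist of those of $q_0,q_0',p_1,p_1'$ which lie on long links.
Then $[X\mid p_0',q_1']$. Indeed, what remains is the cycle through $q_1,\ell_2,p_0,\ell_2'$, and $X$ is joined to it only by $q_0p_0$ and $p_1q_1$.
\end{proof}

Suppose that we can choose a long link in each pair so that $W$ meets every edge of the hexagon through these three links.
Contracting the other links gives $P_9$, with all vertices of its triangle in $W$, and Lemma \ref{lem:T} applies.
This happens if every pair has a long link with head in $W$, or if every pair has one with tail in $W$.

So assume that no long link in pair 0 has its head in $W$.
By Claim 2, $p_0\in W$, and a long link in pair 1 has its tail in $W$.
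Hence we may assume that no long link in pair 2 has its tail in $W$.
Then $q_2\in W$, and a long link in pair 1 has its head in $W$.
If one long link in pair 1 has both ends in $W$, choose it together with $\ell_0$ and $\ell_2$.

Otherwise both links in pair 1 are long, and we may assume that $p_1,q_1'\in W$.
Contract $\ell_0'$ and $\ell_2'$ to vertices $b$ and $d$, obtaining a graph $L$ in which $W$ contains $S=\{p_0,b,p_1,q_1',q_2,d\}$.
In $L*S$, make $Y\nabla$ moves at $q_0$ and $q_1$, then $\nabla Y$ moves on $abq_2$, $adp_0$, and $dq_1'p_2$, and finally a $Y\nabla$ move at $p_2$.
Let $s$ be the vertex created from $dq_1'p_2$.
The result consists of $p_1$ and a copy of $P$, with $p_1$ joined to $a$ and to the hexagon $b\,d\,s\,q_2\,p_0\,p_1'$ of vertices at distance 2 from $a$ in $P$.
So $L*S$ is in the $K_{3,3,1,1}$ family.

This completes the proof of Theorem \ref{thm:main1}.

\section{$|E|\leq|V|+\Delta+5$} \label{sec:rank}

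Here we prove Theorem \ref{thm:main2}.
Let $G$ be any minor minimal intrinsically knotted graph, and let $a$ have maximal degree.
Since $G-a$ is connected,
\[ \beta(G-a)=|E|-|V|-\Delta+2. \]
If $|E|\leq|V|+\Delta+5$, then $G\in\K$ by Theorem \ref{thm:main1}, so $|E|\leq22$.
This inequality holds when $\beta(G)\leq9$, and also when $\beta(G)=10$ and $\Delta\geq4$.
A connected cubic graph of cycle rank 10 has 18 vertices, so (1) follows.

For (2), let $\beta(G)\leq 9$, so that $G\in\K$ and $|V|\geq|E|-8$.
If $|E|=21$, then $G$ is $C_{13}$ or $C_{14}$.
If $|E|=22$, then $|V|=14$ and $\Delta\geq4$, so $\beta(G-a)\leq6$.
By Section \ref{sec:list}, $H=P$. Hence $\deg(a)=4$, three edges are marked, and $|W|\leq7$.
By Section \ref{sec:triangle}, $W$ covers $P$.
By minimality and Lemma \ref{lem:P}, $U$ lies in no star, so $U=N(v)$ for some $v$.
Thus $a$ is adjacent to $v$, and the marked edges are alternate edges of the hexagon at distance 2 from $v$.
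This determines $G$ up to isomorphism.
Since $R_1$ is minor minimal with 14 vertices and 22 edges \cite{GMN}, $G=R_1$.

\section{$|E|=22$} \label{sec:22}

Finally we prove Theorem \ref{thm:main3}.
Let $G$ be a triangle-free intrinsically knotted graph with 22 edges and all degrees 3 or 4.
One of its blocks has at least 21 edges, so $G$ is 2-connected.

For types $(2,12)$ and $(5,8)$, a vertex $a$ of degree 4 gives $\beta(G-a)=20-|V|\leq7$, so $G$ has a minor in $\K$.
By Lemma \ref{lem:move}, each member of the $E_9+e$ family has a minor in the $K_7$ family.
Hence either $G$ is in the $K_{3,3,1,1}$ family, or $G-e$ or $G/e$ is in the $K_7$ family for some edge $e$.

We recall the relevant members of these families \cite{GMN,LKLO}.
The triangle-free members of the $K_{3,3,1,1}$ family are Cousins 29, 31, 42, and 53, all minor minimal.
The members of the $K_7$ family with at least 12 vertices are $C_{14}$, $C_{13}$, $C_{12}$, $N_{12}'$, and $H_{12}$.
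Here $C_{14}$ is the incidence graph of the Fano plane.
The graphs $C_{13}$, $C_{12}$, and $N_{12}'$ come from it by $Y\nabla$ moves at one line, at two lines, and at a line and a point off it, respectively.
The graph $H_{12}$ has a hexagon $a_1\cdots a_6$, vertices $b_j$ adjacent to $a_j,a_{j+2},a_{j+4}$ for $j=1,2$, and vertices $c_i$ adjacent to $a_i$, $a_{i+3}$, and a further vertex $d$ for $i=1,2,3$.

\subsection{Case $(|V_4|,|V_3|)=(2,12)$}

If $G$ is in the $K_{3,3,1,1}$ family, then $G=R_1$ by Theorem \ref{thm:main2}.
If $G-e=C_{14}$, then $e$ joins vertices at distance 3, which gives one graph.
If $G/e=C_{13}$, then a vertex of the triangle is split so as to destroy the triangle, and up to symmetry there is one way to do this.
All three graphs are triangle-free and intrinsically knotted.
They are distinct, since only the first is minor minimal, and the second is bipartite while the third has a 5-cycle.

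\subsection{Case $(|V_4|,|V_3|)=(11,0)$}

We show that at most two triangle-free 4-regular graphs have 11 vertices.

First suppose that there is an independent set $S$ of five vertices. The other six vertices span two edges.
Each vertex of $S$ is nonadjacent to exactly two of the six, including an end of each edge.
A vertex on $k$ of these edges is nonadjacent to $k+1$ vertices of $S$.
The two edges cannot be disjoint, since $2+2<5$, so they form a path $uvw$.
Then two vertices of $S$ miss $u$ and $w$, and each of the other three misses $v$ and a different one of the remaining vertices.
This determines the graph.

Now suppose that there is no such set. Fix a vertex $a$.
The six vertices other than $a$ and its neighbors span a graph $M$ with six edges and no four independent vertices.
The neighbors of $a$ are joined to four independent triples of $M$, and each $v\in M$ lies in $4-\deg_M(v)$ of these triples.
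So the degrees in $M$ of the ends of an edge add up to at least 4.
If $M$ is disconnected, it is therefore $K_{2,3}$ with an isolated vertex, which has four independent vertices.
Thus $M$ is a hexagon, a pentagon with a pendant edge, or a 4-cycle $v_1v_2v_3v_4$ with pendant edges $v_1w_1$ and $v_2w_2$.

For the hexagon, each color class occurs twice as a triple, and this produces five independent vertices.
For the pentagon, the pendant vertex lies in all four triples, which is impossible.
In the last case the triples must be $v_1v_3w_2$, $v_2v_4w_1$, $v_3w_1w_2$, and $v_4w_1w_2$, which determines the graph.

Mattman and Pierce \cite{MPi} list two different 4-regular graphs with 11 vertices, and their edge lists show that both are triangle-free.
Kim and Mattman \cite[Section 3]{KM}, who call them $H_1$ and $H_2$, give knotless embeddings of both.
So this type contains no intrinsically knotted graph.

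\subsection{Case $(|V_4|,|V_3|)=(5,8)$}

Among the twelve graphs of \cite{KLLMO,KMO2,KMO3} and those of the last two cases, the only members of the $K_{3,3,1,1}$ family are Cousins 29 and 42.
So the members of the present type are exactly Cousins 31 and 53.

Now let $G$ be outside this family.
We cannot have $G-e=C_{13}$, which has a triangle, or $G/e=N_{12}'$, which has two disjoint triangles.
If $G/e=H_{12}$, we may assume that $a_1$ is split, with its neighbors divided into $\{a_2,a_6\}$ and $\{b_1,c_1\}$, or into $\{a_2,b_1\}$ and $\{a_6,c_1\}$.
Call the results $S_1$ and $S_2$. Both are triangle-free and intrinsically knotted, and neither is minor minimal.
In both, the vertices of degree 4 induce the path $a_2\cdots a_6$.
Its ends have two common neighbors in $S_1$ and one in $S_2$, so these graphs are distinct.

If $G/e=C_{12}$, then the common vertex of the two triangles is split so as to destroy both, and up to symmetry there is one way to do this.
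The result is $S_1$, because $S_1/a_4b_2=C_{12}$.
Indeed, the $\nabla Y$ moves on the two triangles at the contracted vertex give the incidence graph of the Fano plane.

Thus there are four graphs of this type.
With the eight graphs having $\Delta\geq5$, the four of type $(8,4)$, and the three of type $(2,12)$, the total is nineteen.

\end{document}
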